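\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\A}{\mathbb A}
\newcommand{\Pj}{\mathbb P}
\newcommand{\G}{\mathcal G}
\newcommand{\I}{\mathcal I}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hh}{\widehat h}

\title{Collatz cycles with a given number of local minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge3$ and $q$ be odd integers. Put $T(x)=x/2$ for even $x$ and $T(x)=(px+q)/2$ for odd $x$. We show that a cycle of $T$ made up of $m$ runs of odd numbers and $m$ runs of even numbers has length at most $\exp\bigl(c\,m^{3/4}(\log 2m)^{3/2}\bigr)$, where $c$ is effectively computable in terms of $p$ and $q$. The same bound holds for the number of such cycles. The bounds known before were exponential in $m$, even for the $3x+1$ map.
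\end{abstract}

\maketitle

\section{Introduction}

Let $p\ge 3$ and $q$ be odd integers. Define $T:\Z\to\Z$ by
\begin{equation}\label{1.1}
T(x)=\begin{cases} x/2&\text{if $x$ is even},\\ (px+q)/2&\text{if $x$ is odd}.\end{cases}
\end{equation}
For $p=3$, $q=1$ this is the Collatz map. A \emph{cycle of length $\ell$} is a set of $\ell$ integers which $T$ permutes cyclically. It is called an \emph{$m$-cycle} if it has exactly $m$ odd elements $x$ for which $T(x)$ is even. When $q$ and the elements of the cycle are positive, $m$ is the number of its local minima.

We will be concerned with the question of how long an $m$-cycle can be. Our main result is as follows.

\begin{theorem}\label{T1}
There is an effectively computable constant $c_1=c_1(p,q)$ with the following property. For $m\ge1$ put
\begin{equation}\label{1.2}
A(m)=\exp\bigl(c_1\,m^{3/4}(\log 2m)^{3/2}\bigr).
\end{equation}
Then every $m$-cycle of $T$ has length at most $A(m)$ and has an element of absolute value at most $A(m)$. Moreover there are at most $A(m)$ such cycles.
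\end{theorem}

The point of \eqref{1.2} is that it is subexponential in $m$. Put differently, a long cycle of length $\ell$ has
\[
m\gg \frac{(\log \ell)^{4/3}}{(\log\log \ell)^{2}}.
\]

Let us recall what is known for the Collatz map on the positive integers. Steiner \cite{St} showed that $\{1,2\}$ is the only $1$-cycle, and Simons \cite{Si1} excluded $2$-cycles. Brox \cite{Br} proved that only finitely many cycles have
\begin{equation}\label{1.3}
m<2\log K,
\end{equation}
where $K$ is the number of odd elements. Simons and de Weger \cite{SW} obtained explicit estimates of the type
\begin{equation}\label{1.4}
\ell\ll m\,(\log 3/\log 2)^m
\end{equation}
and used them to rule out small values of $m$. On this basis Hercher \cite{He} has shown that there is no nontrivial $m$-cycle with $m\le91$. Other maps \eqref{1.1} were treated by Simons \cite{Si2}.

The exponential in \eqref{1.4} has a simple origin. A run of odd numbers starting at $x$ has at most $\log(x+1)/\log 2$ terms, so it multiplies $\log(x+1)$ by at most $\log3/\log2$. For a single run this is sharp, as $x=2^r-1$ shows. To do better one has to prove that long runs cannot keep following one another. As far as we know, it was open whether $\log\ell=o(m)$, or equivalently, whether the factor $2$ in \eqref{1.3} may be replaced by an arbitrary constant. Theorem \ref{T1} answers this in the affirmative, with a power saving.

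Our theorem does not settle the conjecture that the Collatz map has only finitely many cycles. Nor does it extend the numerical results just quoted, since the value of $c_1$ given by the proof is very large.

The length of cycles is tied to a question on arbitrary trajectories. Given $x\in\Z$, write $x_n=T^n(x)$. Call $n\ge1$ a \emph{turn} if $x_n$ and $x_{n-1}$ have different parity, and let $M(x,N)$ be the number of turns $n\le N$. Suppose the trajectory does not end in a fixed point. Then the estimate for single runs gives a lower bound for $M(x,N)$ of the order of
\begin{equation}\label{1.5}
J=\log\frac{N}{\log(|x|+2)}.
\end{equation}
We obtain a higher power of $J$, uniformly in $x$.

\begin{theorem}\label{T2}
There is an effectively computable constant $c_2=c_2(p,q)$ with the following property. Suppose that no $x_n$ is a fixed point of $T$, and that the quantity \eqref{1.5} satisfies $J\ge c_2$. Then
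\begin{equation}\label{1.6}
M(x,N)\ge \frac{J^{4/3}}{2000\,(\log J)^2}.
\end{equation}
\end{theorem}

Here is an outline of the method. A stretch of a trajectory with fewer than $k$ turns produces a sum of $k$ terms $c\,2^rp^{-s}$ which is divisible by an unusually high power of $2$. We bound the number of orders of magnitude at which such a sum can occur. Bugeaud and Evertse \cite{BE} counted solutions of Diophantine inequalities in a similar spirit to estimate the number of digit changes of an algebraic number; see also Stephan \cite{Ste}. In those papers the number of variables is fixed. In our problem it is $k$, and the interval result of Evertse and Ferretti \cite{EF} is exponential in the number of variables. We need a bound which is polynomial in $k$.

To get it we go back to the method of Faltings and W\"ustholz \cite{FW}, that is, a descent through product varieties by means of Faltings' Product Theorem \cite{Fa}. We adapt it in three ways. First, we adjoin a power of $2$ and a power of $p$ as new variables, and we only use monomials of nearly equal size. With a filtration by powers of a form, of the kind used by Corvaja and Zannier \cite{CZ}, this brings the number of blocks of variables down to $O(k\log k)$. Second, we construct the auxiliary polynomial on a thickening of the current variety. Hence the Product Theorem is always applied in the ambient space, and the degrees of the varieties never enter the estimates. Third, each step of the descent lowers the dimension in more than half of the blocks, so that $O(k)$ steps suffice.

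\medskip
\emph{Remark.} Every sequence of zeros and ones is the parity sequence of exactly one $2$-adic integer under the Collatz map. The periodicity conjecture (see Lagarias \cite{La}) predicts that this $2$-adic integer is irrational unless the sequence is eventually periodic. Now the Collatz trajectory of a fraction $x/q$ with $q$ odd has the same parities as the trajectory of $x$ under \eqref{1.1} with $p=3$. So Theorem \ref{T2} confirms the conjecture for all sequences with infinitely many turns, of which $o\bigl((\log N)^{4/3}(\log\log N)^{-2}\bigr)$ are below $N$. For instance, the turns may be the numbers $\lfloor\exp(j^{4/5})\rfloor$.

\section{Exceptional integers}

Let $k$ be a positive integer. A positive integer $L$ will be called \emph{$k$-exceptional} if there are integers $\nu$ and $z_i,r_i,s_i$ $(i=1,\dots,k)$ with
\begin{equation}\label{2.1}
0\le\nu\le k^3-k^2,\qquad |z_i|\le 2^L,\qquad 0\le r_i,s_i\le \nu L,
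\end{equation}
such that the number $\vartheta=\sum_{i=1}^k z_i\,2^{r_i}p^{-s_i}$ satisfies
\begin{equation}\label{2.2}
\vartheta\ne0,\qquad \ord_2\vartheta\ge(\nu+k^2)L .
\end{equation}
Note that subsums of $\vartheta$ are allowed to vanish.

\begin{theorem}\label{T3}
There is an effectively computable $k_0=k_0(p)$ such that for $k\ge k_0$ at most
\begin{equation}\label{2.3}
10^7k^3(\log k)^3
\end{equation}
of the integers $1,2,4,8,\dots$ are $k$-exceptional.
\end{theorem}

We deduce Theorem \ref{T2} from Theorem \ref{T3} in Section 3, and Theorem \ref{T1} from Theorem \ref{T2} in Section 4. Sections 5 and 6 collect what we need on heights and on the Product Theorem. The auxiliary polynomial is constructed in Sections 7 and 8, and the descent is carried out in Section 9.

\section{Deduction of Theorem \ref{T2} from Theorem \ref{T3}}

Let $\varepsilon_n\in\{0,1\}$ be the parity of $x_n$, and put
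\[
w_n=(p-2)x_n+q\varepsilon_n .
\]
Then $w_n=0$ precisely when $x_n$ is a fixed point. So by hypothesis all $w_n$ are nonzero integers. From \eqref{1.1} we get
\[
w_{n+1}=\tfrac12\,p^{\varepsilon_n}w_n+q(\varepsilon_{n+1}-\varepsilon_n).
\]
Fix $n$ and write $s(r)=\varepsilon_n+\dots+\varepsilon_{n+r-1}$. By induction on $r$,
\begin{equation}\label{3.1}
2^rp^{-s(r)}w_{n+r}=w_n+q\sum_{i=1}^r(\varepsilon_{n+i}-\varepsilon_{n+i-1})\,2^ip^{-s(i)}.
\end{equation}
Let $c_0$ be the least power of $2$ with $2^{c_0}\ge 3p^2|q|$.

\begin{lemma}\label{L31}
Let $n\ge\log(|x|+2)$ be an integer and put $L=c_0n$. If the interval $(n,\,n+k^3L]$ contains fewer than $k$ turns, then $L$ is $k$-exceptional.
\end{lemma}

\begin{proof}
We have $|x_{i+1}|+|q|\le p(|x_i|+|q|)$ for every $i$, and therefore
\[
|w_n|\le p^{n+1}(|x|+|q|)\le(3p^2|q|)^n\le2^L .
\]
Clearly also $|q|\le 2^L$. One of the $k$ intervals $(n+\nu L,\,n+(\nu+k^2)L]$ with $\nu=0,k^2,\dots,k^3-k^2$ contains no turn. For this $\nu$ apply \eqref{3.1} with $r=(\nu+k^2)L$. The right-hand side has at most $k$ nonzero terms, and they satisfy \eqref{2.1}. The left-hand side satisfies \eqref{2.2}.
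\end{proof}

Now let $J$ be large in terms of $p$ and $q$, and take
\[
k=\Bigl\lfloor \frac{J^{1/3}}{300\log J}\Bigr\rfloor .
\]
Consider the powers of two $n$ with
\[
\log(|x|+2)\le n\le N/(1+c_0k^3).
\]
Their number is at least $(J-\log(1+c_0k^3))/\log2-1\ge J$. For each of them $c_0n$ is again a power of two, and the bound \eqref{2.3} is less than $J/2$. So by Lemma \ref{L31}, at least $J/2$ of the intervals $(n,\,(1+c_0k^3)n]$ contain $k$ or more turns. These intervals lie in $(0,N]$, and a given integer belongs to at most $1+\log(1+c_0k^3)/\log 2\le 2\log J$ of them. Hence $M(x,N)\ge kJ/(4\log J)$, which gives \eqref{1.6}. \qed

\section{Proof of Theorem \ref{T1}}

In this section all constants are effective and depend on $p$ and $q$ only. Take an $m$-cycle with $m\ge1$. Let $\ell\ge2$ be its length, $K$ the number of its odd elements, and $x$ an element of least absolute value. The cycle contains no fixed point, and in particular $x\ne0$.

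We start with a well-known estimate for $x$. The product of the quotients $T(y)/y$ over the cycle equals $1$, so that
\[
2^\ell p^{-K}=\prod_{y\text{ odd}}\Bigl(1+\frac{q}{py}\Bigr).
\]
If $|x|\ge\ell|q|$, this yields $|2^\ell p^{-K}-1|\le 2\ell|q|/|x|$. On the other hand $2^\ell\ne p^K$, and the theory of linear forms in logarithms \cite[Theorem 3.1]{Ba} gives $|2^\ell p^{-K}-1|\ge \ell^{-c_3}$. Thus in every case
\begin{equation}\label{4.1}
|x|\le\ell^{c_4}.
\end{equation}

Apply Theorem \ref{T2} with this $x$ and with $N=\ell$. We have $M(x,\ell)=2m$. If $\ell$ exceeds a suitable constant, then \eqref{4.1} shows that $J\ge\frac12\log\ell\ge c_2$, and we obtain
\[
J^{4/3}\le4000\,m\,(\log J)^2 .
\]
This implies first $\log J\ll\log2m$ and then $J\ll m^{3/4}(\log 2m)^{3/2}$. So for every $m$-cycle,
\[
\log\ell\ll m^{3/4}(\log2m)^{3/2}.
\]
By \eqref{4.1} the same estimate holds for $\log|x|$. Since a cycle is determined by any of its elements, the bound for the number of cycles follows as well. \qed

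\section{Heights}

Vector spaces and varieties will be over $\Qb$. For a nonzero $\xi\in\Qb^{\,N}$ let $h(\xi)$ be the absolute logarithmic projective height, formed with the maximum norm at all places. Let $h_2(\xi)$ be the height formed with the Euclidean norm at the archimedean places. Then $h\le h_2\le h+\frac12\log N$. The height of a polynomial is that of its coefficient vector.

For an irreducible projective variety $V$ we write $\hh(V)$ for its height in the sense of Faltings \cite{Fa}, with respect to the Fubini--Study metric, divided by its degree. This is a nonnegative number. For an affine variety we use its projective closure. If $U\subset\Qb^{\,N}$ is a subspace of dimension $u\ge1$, defined by independent linear equations with coefficient vectors $\lambda_1,\dots,\lambda_{N-u}$, then
\begin{equation}\label{5.1}
\hh(\Pj(U))\le h_2(\lambda_1)+\dots+h_2(\lambda_{N-u})+u\log u .
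\end{equation}
Indeed $\hh(\Pj(U))$ is the Euclidean height of $U$ plus $\frac12\sum_{i=1}^{u-1}\sum_{j=1}^i1/j$ (see \cite[\S4.1]{BGS}), and the former is at most $\sum h_2(\lambda_i)$ (see \cite[Chapter I]{Sch}).

Zhang \cite[Theorem 5.2]{Zh} proved that the sum of the successive minima of $h_2$ on $V$ is at most $\hh(V)$. Since these minima are nonnegative, the $c$-th largest of them is at most $\hh(V)/c$. We use the theorem in this form.

\begin{proposition}\label{P51}
Let $V$ be an irreducible projective variety, and let $V'$ be a closed subset of codimension at least $c\ge1$, where the empty set has dimension $-1$. Then there is a point $\xi\in V\setminus V'$ with $h(\xi)\le\hh(V)/c+1$.
\end{proposition}

In particular, on an irreducible affine variety $Z$ the points $z$ with $h(1,z)\le\hh(Z)+1$ are Zariski dense.

We say that a vector or a polynomial has \emph{size at most $H$} if its entries are algebraic integers all of whose conjugates have absolute value at most $\exp H$. Its height is then at most $H$. The converse is also standard.

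\begin{lemma}\label{L52}
Every nonzero $\xi\in\Qb^{\,N}$ has a nonzero scalar multiple of size at most $h(\xi)+1$.
\end{lemma}

\begin{proof}
Every ideal becomes principal in a finite extension. So after scaling we may suppose that the entries of $\xi$ are integers of a number field $K$ and generate the unit ideal. Then $h(\xi)$ is the mean of the numbers $\log\max_i|\sigma\xi_i|$ over the complex embeddings $\sigma$ of $K$. By Dirichlet's unit theorem there are a unit $\epsilon$ of $K$ and a positive integer $r$ such that $r^{-1}\log|\sigma\epsilon|$ differs from $h(\xi)-\log\max_i|\sigma\xi_i|$ by at most $1$ for every $\sigma$. Now multiply $\xi$ by an $r$-th root of $\epsilon$.
\end{proof}

\section{The Product Theorem}

Consider $b\ge2$ blocks of variables, serving as coordinates on $\A^{n_1}\times\dots\times\A^{n_b}$, and put $n=n_1+\dots+n_b$. Let $d_1\ge\dots\ge d_b$ be positive integers. A polynomial will be called \emph{admissible} if it is nonzero and has total degree at most $3d_j$ in the $j$-th block, for each $j$.

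For a multi-index $\alpha=(\alpha_1,\dots,\alpha_b)$ let $\partial^\alpha$ be the corresponding partial derivative divided by $\alpha!$. For $\sigma>0$ let $Z_\sigma(F)$ be the set of common zeros of the polynomials $\partial^\alpha F$ with
\[
|\alpha_1|/d_1+\dots+|\alpha_b|/d_b<\sigma .
\]
The following is Evertse's explicit version \cite[Theorems 1 and 2]{Ev} of the Product Theorem. We have applied it to the homogenization of $F$ of multidegree $(3d_1,\dots,3d_b)$ and have rounded the constants upwards.

\begin{proposition}\label{P61}
Let $\sigma>0$, $0<\eta\le1$ and $\omega\ge(9bn/\eta)^n$. Suppose that $d_j/d_{j+1}\ge\omega$ for $1\le j<b$. Let $F$ be admissible, and let $Z$ be an irreducible component of both $Z_\sigma(F)$ and $Z_{\sigma+\eta}(F)$. Then $Z=Z_1\times\dots\times Z_b$ with irreducible varieties $Z_j\subset\A^{n_j}$, and
\[
\sum_{j=1}^b d_j\,\hh(Z_j)\le\omega^4\bigl(d_1+\dots+d_b+h(F)\bigr).
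\]
\end{proposition}

We will have to deal with several polynomials at once. A Bertini argument reduces this to the case of a single one.

\begin{lemma}\label{L62}
Let $G_1,\dots,G_r$ be polynomials and let $\sigma>0$. There are roots of unity $\zeta_1,\dots,\zeta_r$ such that $F=\zeta_1G_1+\dots+\zeta_rG_r$ satisfies
\[
Z_{\sigma+1/d_b}(F)\subset Z_\sigma(G_1)\cap\dots\cap Z_\sigma(G_r).
\]
\end{lemma}

\begin{proof}
Put $F_\lambda=\sum\lambda_iG_i$, and consider the closed set of pairs $(\lambda,z)$ with $z\in Z_{\sigma+1/d_b}(F_\lambda)$. Let $Y$ be an irreducible component which dominates the $\lambda$-space. As we are in characteristic $0$, at a general point of $Y$ there is for each $i$ a tangent vector to $Y$ which projects to $\partial/\partial\lambda_i$.

Suppose $\sum|\alpha_j|/d_j<\sigma$. The function $\partial^\alpha F_\lambda(z)$ vanishes on $Y$, and so do its first derivatives with respect to $z$. Differentiating it along our tangent vector we find $\partial^\alpha G_i(z)=0$. Hence $z\in\bigcap_iZ_\sigma(G_i)$ at a general point of $Y$, and therefore everywhere on $Y$.

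The remaining components project into a proper closed subset of the $\lambda$-space. Tuples of roots of unity are Zariski dense, so one of them avoids this subset.
\end{proof}

\section{One block of variables}

We begin with a weak form of Macaulay's bound for the growth of Hilbert functions.

\begin{lemma}\label{L71}
Let $U_0$ be a finite-dimensional subspace of a module over $\Qb[S_1,\dots,S_n]$. Let $U_u$ be the sum of the spaces $S^\alpha U_0$ with $|\alpha|\le u$. Then
\[
\dim U_{u-e}\ge\Bigl(1-\frac{ne}{u+1}\Bigr)\dim U_u\qquad(0\le e\le u).
\]
\end{lemma}

\begin{proof}
Take a basis $(f_i)$ of $U_0$. Order the pairs $(\alpha,i)$ by $|\alpha|$, and for equal $|\alpha|$ lexicographically. Call a pair \emph{standard} if $S^\alpha f_i$ is not a linear combination of the elements belonging to earlier pairs. Then $\dim U_u$ is the number of standard pairs with $|\alpha|\le u$. A pair remains standard when an entry of $\alpha$ is decreased.

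From a standard pair with $|\alpha|=u$ we get $u$ standard pairs of lower degree by decreasing a single entry by a positive amount. Each pair of lower degree arises in at most $n$ ways. Thus $u(\dim U_u-\dim U_{u-1})\le n\dim U_{u-1}$, that is, $\dim U_{u-1}\ge\frac{u}{u+n}\dim U_u$. Iteration gives
\[
\dim U_{u-e}\ge\prod_{i=1}^n\frac{u-e+i}{u+i}\cdot\dim U_u,
\]
and the lemma follows.
\end{proof}

\emph{From now on $k$ is assumed to be large in terms of $p$.} Let $L$ be $k$-exceptional, with data as in \eqref{2.1}, \eqref{2.2}. Put $\rho_i=\lfloor r_i/L\rfloor$ and $\rho_i'=\lceil s_i/L\rceil$, so that $0\le\rho_i,\rho_i'\le\nu$. The numbers
\[
a_i=z_i\,2^{r_i-L\rho_i}\,p^{L\rho_i'-s_i}
\]
are integers with
\begin{equation}\label{7.1}
|a_i|\le(4p)^L .
\end{equation}
We introduce variables $A_1,\dots,A_k,X,Y$ and put
\[
P=(a_1,\dots,a_k,\,2^L,\,p^{-L})\in\A^{k+2},\qquad
\theta=\sum_{i=1}^kA_iX^{\rho_i}Y^{\rho_i'} .
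\]
Then $\theta(P)=\vartheta$.

Let $d$ be a positive multiple of $8k^{10}$, and set
\begin{equation}\label{7.2}
e=\frac{d}{8k^3},\qquad \tau=\frac{d}{k^5},\qquad \tau'=\tau-\frac{d}{k^{10}} .
\end{equation}
Let $R$ be the span of the monomials $A^\beta X^rY^s$ with
\begin{equation}\label{7.3}
|\beta|\le 8ke=d/k^2,\qquad 0\le r,s\le d .
\end{equation}
Let $R^-$ be the span of those with $|\beta|\le8ke-e$ and $0\le r,s\le7d/8$. Since $e\nu\le d/8$, we have $\theta^eR^-\subset R$. All elements of $R$ have total degree at most $3d$.

We single out two kinds of elements of $R$, which we call \emph{generators}, and we give each of them a \emph{weight}:
\begin{itemize}
\item[(a)] the monomials $\mu\in R$, with weight $(\deg_X\mu)/d$;
\item[(b)] the products $\theta^e\mu$ with a monomial $\mu\in R^-$, with weight $(\deg_X\mu+e(\nu+k^2))/d$.
\end{itemize}
As $\nu+k^2\le k^3$, all weights lie in $[0,1]$. If $g$ is a generator of weight $w$, then
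\begin{equation}\label{7.4}
\ord_2\partial^\alpha g(P)\ge(w-k^{-2})\,dL\qquad\text{for }|\alpha|<\tau .
\end{equation}
To see this, write $g$ as a product of factors $\theta,A_i,X,Y$ and use Leibniz' rule. All the factors and their derivatives are $2$-integral at $P$. Each undifferentiated factor $X$ contributes $L$ to the order, and each undifferentiated factor $\theta$ at least $(\nu+k^2)L$. In each term fewer than $\tau$ factors are differentiated. So we lose at most $\tau k^3L=k^{-2}dL$ from $wdL$.

Now let $Z\subset\A^{k+2}$ be an irreducible variety containing $P$. Let $I$ be the ideal of polynomials whose derivatives of order less than $\tau$ all vanish on $Z$. Denote by $W$ and $W^-$ the images of $R$ and $R^-$ modulo $I$. Define $W'$ like $W$, but with $\tau'$ in place of $\tau$. Thus $W'$ is a quotient of $W$.

\begin{lemma}\label{L72}
Multiplication by $\theta$ is injective modulo $I$, and
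\begin{equation}\label{7.5}
\dim W^-\ge\tfrac12\dim W,\qquad \dim W'\ge\bigl(1-(k+2)k^{-5}\bigr)\dim W .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\notin I$, and choose $\alpha$ of least order such that $\partial^\alpha f$ does not vanish on $Z$. On $Z$ we have $\partial^\alpha(\theta f)=\theta\,\partial^\alpha f$. This is not identically zero, because $Z$ is irreducible and $\theta(P)\ne0$. So $\theta f\notin I$.

Apply Lemma \ref{L71} to the polynomial ring modulo $I$, in turn for the variables $A_1,\dots,A_k$, for $X$ and for $Y$. Each time we keep at least $7/8$ of the dimension, and $(7/8)^3>1/2$. This is the first inequality.

The space $R$ is stable under differentiation, so its dual $R^*$ is a module over the ring generated by the $k+2$ partial derivatives. Let $U_0\subset R^*$ be spanned by the evaluations at points of $Z$. Then $U_{\tau-1}$ is the dual of $W$ and $U_{\tau'-1}$ is the dual of $W'$. Now Lemma \ref{L71} and \eqref{7.2} give the second inequality.
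\end{proof}

For an integer $r$ let $W_{<r}\subset W$ be spanned by the monomials of $R$ with $\deg_X<r$. Choose a basis $B$ of $W$ consisting of monomials of $R$ which contains a basis of every $W_{<r}$. We define two decreasing filtrations of $W$. Let $\Psi^w$ be spanned by the elements of $B$ of weight $\ge w$, and let $\Phi^w$ be spanned by all generators of weight $\ge w$. Then $\Psi^w\subset\Phi^w$.

Any two filtrations of a finite-dimensional space admit a common adapted basis. So there are a basis $(f_i)$ of $W$ and multiples $\psi_i,\varphi_i$ of $1/d$, with $0\le\psi_i\le\varphi_i\le1$, such that
\begin{equation}\label{7.6}
\Psi^w=\operatorname{span}\{f_i:\psi_i\ge w\},\qquad
\Phi^w=\operatorname{span}\{f_i:\varphi_i\ge w\}.
\end{equation}
The next lemma exploits the extra term $k^2$ in \eqref{2.2}. It is essential that its bound does not depend on $Z$.

\begin{lemma}\label{L73}
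The mean of the numbers $\varphi_i-\psi_i$ is at least $1/(16k)$.
\end{lemma}

\begin{proof}
We have $W=\Psi^{r/d}\oplus W_{<r}$ and $\Psi^{r/d}\subset\Phi^{r/d}$. Therefore
\begin{equation}\label{7.7}
d\sum_i(\varphi_i-\psi_i)=\sum_{r=1}^d\bigl(\dim\Phi^{r/d}-\dim\Psi^{r/d}\bigr)
=\sum_{r=1}^d\dim\bigl(\Phi^{r/d}\cap W_{<r}\bigr).
\end{equation}
Let $\mu$ run through monomials of $R^-$ which form a basis of $W^-$. By Lemma \ref{L72} the elements $\theta^e\mu$ are linearly independent in $W$. Moreover $\theta^e\mu$ lies in $\Phi^{r/d}\cap W_{<r}$ whenever
\[
\deg_X\mu+e\nu<r\le\deg_X\mu+e\nu+ek^2 .
\]
These are $ek^2$ values of $r$, all between $1$ and $d$. So by \eqref{7.5} the sum \eqref{7.7} is at least $\frac12ek^2\dim W=(d/16k)\dim W$.
\end{proof}

\section{The auxiliary polynomial}

Put
\begin{equation}\label{8.1}
t=\lceil100\,k\log k\rceil .
\end{equation}
Let $L_1<\dots<L_{2t}$ be $k$-exceptional powers of $2$. Let $\Lambda$ be a multiple of $8k^{10}L_{2t}$, and set $d_j=\Lambda/L_j$. We take $\Lambda$ so large that
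\begin{equation}\label{8.2}
d_{2t}\ge k^{14},\qquad \log(2D_0)\le d_1,\quad\text{where }D_0=\prod_{j=1}^{2t}(3d_j+1)^{k+2}.
\end{equation}
For each $j$ we use a separate block of $k+2$ variables. The objects of Section 7 belonging to $L_j$ and $d_j$ carry the subscript $j$. Write $\mathbf P=(P_1,\dots,P_{2t})$.

With the notation of Section 6 for $b=2t$, let $\G(H)$ be the set of admissible polynomials $G$ of size at most $H$ such that
\begin{equation}\label{8.3}
\mathbf P\in Z_{k^{-10}}(G).
\end{equation}

\begin{proposition}\label{P81}
Let $\I\subset\{1,\dots,2t\}$ have $t$ elements. For $j\in\I$ let $Z_j\subset\A^{k+2}$ be an irreducible variety containing $P_j$. Suppose that
\begin{equation}\label{8.4}
\sum_{j=1}^{2t}d_j\le H,\qquad\sum_{j\in\I}d_j\,\hh(Z_j)\le H,\qquad k^3H\le\Lambda .
\end{equation}
Then there is a polynomial $G\in\G(k^3H)$ which involves only the blocks $j\in\I$ and does not vanish identically on $\prod_{j\in\I}Z_j$.
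\end{proposition}

\begin{proof}
In this proof $j$ runs through $\I$. Put $\mathbf W=\bigotimes W_j$ and $D=\dim\mathbf W$. By \eqref{8.2} and \eqref{8.4}, $\log 2D\le H$. We identify $\bigotimes R_j$ with a space of polynomials. Such a polynomial $F$ has image $0$ in $\mathbf W$ if and only if $\partial^\alpha F$ vanishes on $\prod Z_j$ for all $\alpha$ with
\begin{equation}\label{8.5}
|\alpha_j|<\tau_j\qquad(j\in\I).
\end{equation}

\smallskip
\emph{Step 1. Counting dimensions.} The monomials $\mu=\prod\mu_j$ with $\mu_j\in B_j$ form a basis of $\mathbf W$. Attach to $\mu$ the point
\[
\Bigl(\sum_j\frac{\deg_X\mu_j}{d_j},\ \sum_j\frac{\deg_Y\mu_j}{d_j}\Bigr)\in[0,t]^2 .
\]
There are integers $u,v\ge0$ such that this point lies in $[u,u+1]\times[v,v+1]$ for at least $D/t^2$ of the monomials. Let $\mathcal M$ be the set of these monomials, and let $E\subset\mathbf W$ be their span.

Let $\gamma$ be the least integer with $2^\gamma\ge50p^3$. Let $E'\subset\mathbf W$ be spanned by the products $\prod g_j$ of generators whose weights add up to at least $u+\gamma$.

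The bases \eqref{7.6} give a product basis of $\mathbf W$. For one of its vectors let $\psi$ and $\varphi$ be the sums of the numbers $\psi_i$ and $\varphi_i$ attached to its $t$ factors. Then $E$ lies in the span of the basis vectors with $\psi\ge u$, while $E'$ contains all those with $\varphi\ge u+\gamma$. Hence $\dim E-\dim(E\cap E')$ is at most the number of basis vectors with $\varphi-\psi<\gamma$. That number is at most the sum of $\exp(\gamma-\varphi+\psi)$ over the whole basis, and this sum factors over the blocks. Using $\exp(-y)\le1-y/2$ for $0\le y\le1$, Lemma \ref{L73} and \eqref{8.1}, we can bound it by
\[
D\exp(\gamma)\Bigl(1-\frac1{32k}\Bigr)^t\le D\exp(\gamma)\,k^{-3}\le\frac{D}{4t^2}.
\]
Thus $\dim(E\cap E')\ge3D/(4t^2)$.

Let $\mathbf N$ be the kernel of the surjection $\mathbf W\to\bigotimes W_j'$. By \eqref{7.5},
\[
\dim\mathbf N\le t(k+2)k^{-5}D\le\frac{D}{4t^2}.
\]
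It follows that
\begin{equation}\label{8.6}
\dim(E\cap E')-\dim(E\cap E'\cap\mathbf N)\ge\frac{D}{2t^2}.
\end{equation}

\smallskip
\emph{Step 2. An element of small height.} Among the products which span $E'$ choose a basis $\mathcal M'$. For a vector $\xi=\bigl((\xi_\mu)_{\mu\in\mathcal M},(\xi'_g)_{g\in\mathcal M'}\bigr)$ put
\[
F=\sum_{\mu\in\mathcal M}\xi_\mu\,\mu,\qquad F'=\sum_{g\in\mathcal M'}\xi'_g\,g .
\]
Let $U$ be the space of those $\xi$ for which $F$ and $F'$ have the same image in $\mathbf W$. Taking this image is an isomorphism from $U$ to $E\cap E'$. Let $U'$ be the inverse image of $\mathbf N$.

By the remark after Proposition \ref{P51}, $U$ can be defined by at most $D$ independent equations of the shape
\[
\partial^\alpha(F-F')(z)=0,
\]
where $\alpha$ satisfies \eqref{8.5} and $z=(z_j)\in\prod Z_j$ has $h(1,z_j)\le\hh(Z_j)+1$. A generator in the $j$-th block has degree at most $3d_j$, and it has integer coefficients whose absolute values add up to at most $k^{e_j}\le2^{d_j}$. Applying $\partial^{\alpha_j}$ multiplies this sum by at most $2^{3d_j}$. So the coefficient vector $\lambda$ of each equation has
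\[
h_2(\lambda)\le\sum_j3d_j\bigl(1+h(1,z_j)\bigr)+\tfrac12\log2D\le10H .
\]
Now \eqref{5.1} gives $\hh(\Pj(U))\le11DH$. By \eqref{8.6} and Proposition \ref{P51} there is a $\xi\in U\setminus U'$ with $h(\xi)\le22t^2H+1$. By Lemma \ref{L52} we may suppose that $\xi$ has size at most $24t^2H$. We fix this $\xi$ and the corresponding $F$, $F'$.

\smallskip
\emph{Step 3. Vanishing at $\mathbf P$.} Let $\alpha$ satisfy \eqref{8.5}. Since $P_j\in Z_j$, we have
\[
\kappa:=\partial^\alpha F(\mathbf P)=\partial^\alpha F'(\mathbf P).
\]
We claim that $\kappa=0$. Recall that $d_jL_j=\Lambda$ for every $j$, and note that $t\le k^2$.

The expression by $F$ shows that $p^{(v+1)\Lambda}\kappa$ is an algebraic integer. By \eqref{7.4}, each $g\in\mathcal M'$ has $\ord_2\partial^\alpha g(\mathbf P)\ge(u+\gamma-1)\Lambda$. As $p$ is odd, the expression by $F'$ now shows that
\[
\kappa'=2^{-(u+\gamma-1)\Lambda}\,p^{(v+1)\Lambda}\,\kappa
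\]
is an algebraic integer too.

To bound its conjugates we return to $F$. For $\mu\in\mathcal M$, the derivative $\partial^\alpha\mu$ is a monomial times an integer between $0$ and $\exp(3H)$. At $\mathbf P$, the variables $A_i$ of all blocks together contribute at most $(4p)^{t\Lambda/k^2}\le(4p)^\Lambda$, by \eqref{7.1} and \eqref{7.3}. The variables $X$ contribute at most $2^{(u+1)\Lambda}$. The variables $Y$ contribute at most $p^{-(v-1)\Lambda}$, because $\sum\tau_jL_j\le\Lambda$. Hence every conjugate of $\kappa'$ has absolute value at most
\[
D\exp(24t^2H+3H)\,\bigl(16p^3\,2^{-\gamma}\bigr)^\Lambda\le\exp(k^3H)\,(16/50)^\Lambda<1,
\]
where we have used $k^3H\le\Lambda$. This proves the claim.

\smallskip
\emph{Step 4. Conclusion.} Since $\xi\notin U'$, there is a multi-index $\beta$ with $|\beta_j|<\tau_j'$ $(j\in\I)$ such that $G=\partial^\beta F$ does not vanish identically on $\prod Z_j$. This polynomial is admissible and has size at most $24t^2H+3H\le k^3H$. If $\sum|\alpha_j|/d_j<k^{-10}$, then $\alpha+\beta$ satisfies \eqref{8.5}, by \eqref{7.2}. So $\partial^\alpha G(\mathbf P)=0$ by Step 3. Derivatives with respect to the blocks outside $\I$ vanish identically. Thus \eqref{8.3} holds.
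\end{proof}

\section{Proof of Theorem \ref{T3}}

With $t$ as in \eqref{8.1}, put
\[
n=2t(k+2),\qquad S=2k+4,\qquad\eta=k^{-14},\qquad\Delta=(n+1)\eta,\qquad\omega=k^{18n}.
\]
Since $k$ is large,
\begin{equation}\label{9.1}
\omega\ge(18tn/\eta)^n,\qquad (S+2)\Delta\le k^{-10}.
\end{equation}
We will show that there are no $k$-exceptional powers of two $L_1,\dots,L_{2t}$ with
\begin{equation}\label{9.2}
L_1\ge2\omega^{5S},\qquad L_{j+1}\ge\omega L_j\quad(1\le j<2t).
\end{equation}
Suppose there are, and choose $\Lambda$ and $d_j$ as in Section 8. Then $d_j/d_{j+1}\ge\omega$, so Proposition \ref{P61} is available. Put $H_0=d_1+\dots+d_{2t}$ and
\[
\mathcal B(H,\sigma)=\bigcap_{G\in\G(H)}Z_\sigma(G).
\]
This set decreases when $H$ or $\sigma$ increases. It contains $\mathbf P$ if $\sigma\le k^{-10}$.

\begin{lemma}\label{L91}
Let $H\ge H_0$ and $\sigma>0$, and let $V\subset\mathcal B(H,\sigma+\Delta)$ be an irreducible variety. Then there is a product $Z=Z_1\times\dots\times Z_{2t}$ of irreducible varieties with
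\[
V\subset Z\subset\mathcal B(H,\sigma),\qquad\sum_{j=1}^{2t}d_j\,\hh(Z_j)\le3\omega^4H .
\]
\end{lemma}

\begin{proof}
If $\G(H)$ is empty, take for $Z$ the whole space and use \eqref{5.1}. Otherwise let $G_1,\dots,G_r\in\G(H)$ be a basis of the span of $\G(H)$, and let $F$ be given by Lemma \ref{L62}. Then $F$ is admissible. As $r\le D_0$, its size is at most $H+\log D_0\le2H$.

We have $V\subset Z_{\sigma+(n+1)\eta}(F)$. So we can choose a chain
\[
V\subset V_{n+1}\subset V_n\subset\dots\subset V_1
\]
in which $V_i$ is an irreducible component of $Z_{\sigma+i\eta}(F)$. These $n+1$ varieties have dimensions between $0$ and $n-1$. Hence $V_i=V_{i+1}$ for some $i$. By Proposition \ref{P61}, $Z=V_i$ is a product and satisfies the required height bound. Finally $\eta\ge1/d_{2t}$ by \eqref{8.2}, so that $Z\subset Z_{\sigma+\eta}(F)\subset\mathcal B(H,\sigma)$ by Lemma \ref{L62}.
\end{proof}

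Put $H_i=\omega^{5i}H_0$. Since $H_0\le2\Lambda/L_1$, the first inequality in \eqref{9.2} gives $H_S\le\Lambda$. By \eqref{9.1} we have $\mathbf P\in\mathcal B(H_S,(S+2)\Delta)$. Starting with $V=\{\mathbf P\}$, we apply Lemma \ref{L91} for $H=H_S,H_{S-1},\dots,H_0$ in turn. This yields product varieties
\[
\{\mathbf P\}\subset Z^{(S)}\subset Z^{(S-1)}\subset\dots\subset Z^{(0)}
\]
such that for $0\le i\le S$,
\begin{equation}\label{9.3}
Z^{(i)}\subset\mathcal B\bigl(H_i,(i+1)\Delta\bigr),\qquad
\sum_{j=1}^{2t}d_j\,\hh\bigl(Z_j^{(i)}\bigr)\le3\omega^4H_i .
\end{equation}

Let $1\le i\le S$. Suppose that $Z_j^{(i)}=Z_j^{(i-1)}$ for all $j$ in some set $\I$ of $t$ indices. We apply Proposition \ref{P81} to these varieties with $H=3\omega^4H_{i-1}$. Its hypotheses hold by \eqref{9.3} for $i-1$ and because $k^3H\le H_i\le\Lambda$. We get a polynomial in $\G(H_i)$ which does not vanish identically on $Z^{(i)}$. This contradicts \eqref{9.3}.

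So $Z_j^{(i)}\ne Z_j^{(i-1)}$ for more than $t$ indices $j$. As all these varieties are irreducible, $\dim Z^{(i-1)}>\dim Z^{(i)}+t$. Summing over $i$ we arrive at
\[
\dim Z^{(0)}>St=n,
\]
which is impossible in a space of dimension $n$. Thus \eqref{9.2} cannot occur.

It follows that the $k$-exceptional powers of two which are at least $2\omega^{5S}$ can be covered by fewer than $2t$ intervals of the form $[L,\omega L)$. Taking the smaller powers of two into account as well, we find that the total number of $k$-exceptional powers of two is at most
\[
(5S+2t+2)\Bigl(\frac{\log\omega}{\log2}+1\Bigr)\le(201\,k\log k)\,(26\,n\log k).
\]
Since $n\le201\,k^2\log k$, this is less than \eqref{2.3}. All lower bounds imposed on $k$ were explicit inequalities involving only $k$ and $p$, so $k_0$ is effectively computable. Theorem \ref{T3} is proved. \qed

\end{document}
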